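\documentclass{amsart}
\usepackage{amssymb,array}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathcal X}
\newcommand{\Ne}{\mathcal N}
\newcommand{\Err}{\mathcal E}
\newcommand{\dd}{\mathsf d}
\newcommand{\zz}{\mathbf z}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}
\title[Tikhonov regularization for learning geodesic distances]{Minimax rates of Tikhonov regularization for learning geodesic distances from noisy measurements}
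\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of the geodesic distances between $n$ unobserved random points of an unknown closed Riemannian manifold of dimension $d$, given noisy measurements of these distances. We treat this as a non-linear statistical inverse learning problem for the metric and analyze a discretized Tikhonov scheme. Under bounds on the Ricci curvature, the injectivity radius and the diameter, we show that the minimax root mean square error is $n^{-\min\{1/2,\,5/(d+5)\}+o(1)}$. We also determine the exponent for smoother metrics and for missing data. The main step is a Lipschitz estimate for the map from the metric to its distance function, from $H^{-a}$ to $L^2$ for any $a<1/2$. It allows conjugate points and an arbitrary cut locus.
\end{abstract}
\maketitle

\section{Introduction}

We consider the non-linear operator equation
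\begin{equation*}
A(g)=\dd_g,
\end{equation*}
where $g$ is a Riemannian metric on a closed manifold $M$ of dimension $d\ge2$ and $\dd_g$ is its geodesic distance. This equation underlies manifold learning from dissimilarities, latent space models of networks, and imaging from travel times.

The statistical version studied here is due to Fefferman, Ivanov, Lassas and Narayanan~\cite{FILN}. Points $X_1,\dots,X_n$ are drawn independently from an unknown measure on an unknown manifold $(M,g_\rho)$. One observes all or some of the numbers
\begin{equation}\label{model}
Y_{ij}=D_{ij}+\varepsilon_{ij},\qquad D_{ij}=\dd_{g_\rho}(X_i,X_j),\qquad 1\le i<j\le n.
\end{equation}
The points themselves are hidden. Nothing is known about the manifold except bounds on its curvature, injectivity radius and diameter. We ask how accurately the distances $D_{ij}$ can be recovered.

In \cite{FILN} a manifold that is bi-Lipschitz close to $M$ is built from polynomially many points. Huang, Jiradilok and Mossel \cite{HJM1,HJM2} study the corresponding problem for random geometric graphs. Fefferman, Marty and Ren \cite{FMR} recover the distances within a dense subsample with error $n^{-1/(2d+2)}$, up to logarithms, under weak assumptions on the noise. The best rate known to us is $n^{-2/(d+5)}$, again up to logarithms, obtained in \cite{HJM3}. These results control the largest error, and therefore the root mean square error as well. As far as we know, the optimal exponent has not been identified for either loss. Related work includes graphon estimation \cite{GLZ}, where the matrix comes from a generic function of two latent variables, and travel time tomography with known boundary points \cite{TZ}.

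Our use of a quadratic penalty follows the analysis of non-linear inverse learning by Abhishake, Blanchard and Math\'e \cite{ABM}. We minimize a Tikhonov functional of the form
\begin{equation*}
\frac{2}{n(n-1)}\sum_{i<j}\bigl(A(g)(x_i,x_j)-Y_{ij}\bigr)^2+\la\norm{g-\bar g}_{H^\al}^2,
\end{equation*}
where the manifold and the points $x_i$ are now among the unknowns. As in \cite{ABM}, we compare the value of such a functional at its minimizer with its value at a suitable competitor, and then linearize the operator. The error splits into an approximation term and a term governed by the effective dimension of the linearized problem.

Our aim is to determine the optimal exponent for the mean square loss. We prove that the minimax root mean square error is
\begin{equation*}
n^{-1/2+o(1)}\quad\text{for }d\le5,\qquad\qquad n^{-5/(d+5)+o(1)}\quad\text{for }d\ge5.
\end{equation*}
For $d\le4$ the upper bound is $C\sqrt{\log n/n}$. Up to the logarithm, this is what one can achieve on a known flat torus when only one point has to be located. Table~\ref{tab} compares the rates. The algorithms of \cite{FMR,HJM3} run in polynomial time, control a stronger loss and allow more general measurements. Our estimator is not computationally efficient.

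\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Error & Loss & Shown optimal\\
\hline
Fefferman et al. \cite{FMR} & $n^{-1/(2d+2)}$ & maximum & \\
\hline
Huang et al. \cite{HJM3} & $n^{-2/(d+5)}$ & maximum & \\
\hline
This paper & $n^{-\min\{1/2,\,5/(d+5)\}}$ & root mean square & $\surd$\\
\hline
\end{tabular}
\medskip
\caption{Rates for recovering geodesic distances under curvature bounds, up to factors $n^{o(1)}$.}\label{tab}
\end{table}

The theorems of \cite{ABM} do not apply to \eqref{model} directly, since the design is hidden and $A(g)(x,y)$ is not differentiable in $g$ at the cut locus. Where they bound the Taylor remainder, we use a two-sided estimate which comes from the concavity of length in the metric. It then remains to show that the linearization, a geodesic ray transform, gains almost half a derivative uniformly over the class. This gain is classical for smooth simple metrics \cite{SU}. Here the Christoffel symbols are only controlled in H\"older norms, and we derive the gain from a velocity averaging lemma in the tradition of \cite{GLPS,DL}. Its proof adapts the multiplier of Jabin, Lin and Tadmor \cite{JLT}. The use of a Lipschitz estimate in a negative Sobolev norm to reduce the complexity of a non-linear regression problem follows Nickl, van de Geer and Wang \cite{NGW}.

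Section~\ref{sec:setup} contains the assumptions and the definition of the estimator. Section~\ref{sec:cons} shows that it recovers the manifold. Upper and lower rates are stated in Section~\ref{sec:rates} and discussed in Section~\ref{sec:disc}. All proofs are in the appendix.

\section{Setup and basic definitions}\label{sec:setup}

Fix integers $d,s\ge2$, positive constants $D_0,i_0,\Lambda,\sigma$, and $\kappa>1$. Throughout, $n\ge3$, $m=n(n-1)/2$ and $1/n\le p\le1$.

\begin{assumption}[Geometry]\label{ass:geo}
The manifold $(M,g_\rho)$ belongs to the class $\MM_s$ of smooth closed connected Riemannian $d$-manifolds with
\[
\operatorname{diam}\le D_0,\qquad \operatorname{inj}\ge i_0,\qquad |\nabla^j\operatorname{Ric}|\le\Lambda\quad(0\le j\le s-2).
\]
\end{assumption}

The basic case is $s=2$. It covers the classes with bounded sectional curvature considered in \cite{FILN}.

\begin{assumption}[Design]\label{ass:design}
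The points $X=(X_1,\dots,X_n)$ are independent with common law $\mu$. The density of $\mu$ with respect to the normalized volume is at most $\kappa$.
\end{assumption}

\begin{assumption}[Noise and missing data]\label{ass:noise}
Given $X$, the errors in \eqref{model} are independent and satisfy $\EE[e^{t\varepsilon_{ij}}|X]\le e^{t^2\sigma^2/2}$ for all $t\in\RR$. The data are $\zz=(B_{ij},B_{ij}Y_{ij})_{i<j}$, where the $B_{ij}$ are independent Bernoulli variables with mean $p$, independent of the points and of the errors.
\end{assumption}

Let $\PP_s$ be the set of all models $\rho$ that satisfy Assumptions~\ref{ass:geo}--\ref{ass:noise}. The loss of an estimator $\hat D=\hat D(\zz)$ and the minimax risk are
\[
\Err(\hat D)=\frac1m\sum_{i<j}(\hat D_{ij}-D_{ij})^2,\qquad
\mathcal R_{n,p}=\inf_{\hat D}\sup_{\rho\in\PP_s}\EE\,\Err(\hat D).
\]

To define the scheme we need a finite list of initial guesses. It is provided by the following consequence of the compactness theorem of Anderson \cite{An}. H\"older and Sobolev norms of tensors are taken in a fixed finite atlas.

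\begin{proposition}\label{prop:ref}
Let $0<\beta<1$. There are smooth closed connected Riemannian manifolds $(M_k,\bar g_k)$, $1\le k\le k_0$, and a number $Q$ with the following property. Every member of $\MM_s$ is isometric to some $(M_k,g)$, where $g$ is smooth and
\[
\tfrac12\bar g_k\le g\le2\bar g_k,\qquad \norm{g}_{C^{1,\beta}}+\norm{g}_{C^{s-1,\beta}}\le Q.
\]
\end{proposition}

From now on we fix parameters
\begin{equation}\label{param}
0<\beta<1,\qquad 0<a<\beta/2,\qquad 0<\al<s-1+\beta,
\end{equation}
and identify the true manifold with its representative $(M_k,g_\rho)$. Since $C^{s-1,\beta}\subset H^\al$, there is an $R$, common to all $\rho\in\PP_s$, such that
\begin{equation}\label{source}
\norm{g_\rho-\bar g_k}_{H^\al}\le R.
\end{equation}
This plays the role of the source condition. Constants $c,C>0$ may depend on $d,s,D_0,i_0,\Lambda,\sigma,\kappa$ and on the parameters \eqref{param}, but not on $n,p,\la$ or $\rho$.

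The domain $\DD_k$ of the operator $A$ on $M_k$ consists of the smooth metrics $g$ with
\[
(M_k,g)\in\MM_2,\qquad \tfrac12\bar g_k\le g\le2\bar g_k,\qquad \norm g_{C^{1,\beta}}\le Q.
\]
We discretize it as follows. For $0<\la\le1$ and $r=1,2,\dots$, let $\GG_{k,r}$ be a maximal subset of the shell
\[
\{g\in\DD_k:\ r-1\le\norm{g-\bar g_k}_{H^\al}<r\}
\]
whose elements have mutual distances larger than $r\sqrt\la$ in $H^{-a}$. Each of these sets is finite, see \eqref{entropy}. Let $\XX_k$ be a $1/n$-net of $(M_k,\bar g_k)$ with at most $Cn^d$ points. Let $\Omega$ be the countable set of triples $\omega=(k,g,x)$ with $g\in\bigcup_r\GG_{k,r}$ and $x\in\XX_k^n$. The regularization scheme is
\begin{equation}\label{scheme}
(\hat k,\hat g,\hat x)\in\operatorname*{argmin}_{(k,g,x)\in\Omega}\Bigl\{\frac1{pm}\sum_{i<j}B_{ij}\bigl(\dd_g(x_i,x_j)-Y_{ij}\bigr)^2+\la\norm{g-\bar g_k}_{H^\al}^2\Bigr\}.
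\end{equation}
The minimum is attained, because the penalty has finite sublevel sets. Ties are broken by a fixed enumeration of $\Omega$. We put $\hat D^\la_{ij}=\dd_{\hat g}(\hat x_i,\hat x_j)$.

Finally, we define the \emph{effective dimension}
\begin{equation*}
\Ne(\la)=\la^{-d/(2\al+2a)}.
\end{equation*}
This is the order of the number of singular values of the embedding $H^\al\to H^{-a}$ that exceed $\sqrt\la$.

\section{Consistency}\label{sec:cons}

The scheme returns a manifold as well as a matrix. This manifold converges to the true one. The proof is given in Appendix~\ref{app:cons}.

\begin{theorem}\label{thm:cons}
Let $(M,g_\rho)$ and $\mu$ be fixed, with $\operatorname{supp}\mu=M$, and let Assumptions~\ref{ass:geo}--\ref{ass:noise} hold. Suppose that $p=p_n$ and $\la=\la_n$ satisfy
\[
\la\to0,\qquad pm\la\ge1,\qquad \frac{\Ne(\la)+n\log n}{pm}\to0.
\]
Then, for every $L>1$, the probability that there is an $L$-bi-Lipschitz homeomorphism between $(M,g_\rho)$ and $(M_{\hat k},\hat g)$ tends to one.
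\end{theorem}

\section{Convergence rates}\label{sec:rates}

The rates are determined by the linearization of $A$. Almost every pair $x,y\in M_k$ is joined by a unique minimal unit speed $g$-geodesic $\gamma$. For a symmetric $2$-tensor $f$ we set
\[
I_gf(x,y)=\int_0^{\dd_g(x,y)}f(\dot\gamma(t),\dot\gamma(t))\,dt.
\]
Away from the cut locus, $A'(g)=\frac12I_g$. The space $L^2(M_k\times M_k)$ is formed with the volume of $\bar g_k$.

\begin{theorem}\label{thm:smooth}
Let $g,g'\in\DD_k$ and $f=g'-g$. Then, almost everywhere,
\begin{equation}\label{sandwich}
\tfrac12I_{g'}f\le\dd_{g'}-\dd_g\le\tfrac12I_gf.
\end{equation}
Moreover,
\begin{equation}\label{lip}
\norm{\dd_{g'}-\dd_g}_{L^2(M_k\times M_k)}\le C\norm{g'-g}_{H^{-a}}.
\end{equation}
\end{theorem}

No smallness of $g'-g$ is required. The results of this section up to Corollary~\ref{cor:gw} are proved in Appendix~\ref{app:upper}.

\subsection{Upper rates of convergence}

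\begin{theorem}\label{thm:upper}
Let $\rho\in\PP_s$, $0<\la\le1$ and $pm\la\ge1$. Then the estimator defined by \eqref{scheme} satisfies
\[
\EE\,\Err(\hat D^\la)\le C\Bigl\{(1+R)^2\la+\frac{\Ne(\la)}{pm}+\frac{\log n}{pn}\Bigr\}.
\]
\end{theorem}

The first two terms are those of a linear inverse problem with $pm$ observations. The third is the cost of locating the points. Balancing the first two gives an a priori choice of $\la$.

\begin{corollary}\label{cor:upper}
Let $\epsilon>0$. The parameters \eqref{param} can be chosen so that, with $\la=(pm)^{-(2\al+2a)/(2\al+2a+d)}$,
\[
\sup_{\rho\in\PP_s}\EE\,\Err(\hat D^\la)\le C_\epsilon\Bigl\{\frac{\log n}{pn}+(pn^2)^{-\frac{2s+1}{2s+1+d}+\epsilon}\Bigr\}.
\]
If $d\le2s$, they can be chosen so that the bound is $C\log n/(pn)$.
\end{corollary}

This also controls the error in reconstructing the whole metric measure space. Extend $\hat D$ symmetrically, with zero diagonal, and consider the Gromov--Wasserstein distance
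\[
\operatorname{GW}(\hat D,\rho)=\inf_\pi\iint\bigl|\hat D_{ij}-\dd_{g_\rho}(x,y)\bigr|\,d\pi(i,x)\,d\pi(j,y).
\]
Here $\pi$ runs over the couplings of the uniform measure on $\{1,\dots,n\}$ with $\mu$.

\begin{corollary}\label{cor:gw}
Let $d\ge3$ and $p\ge n^{2/d-1}\log n$. For the estimator of Corollary~\ref{cor:upper} with $\epsilon$ small enough,
\[
\sup_{\rho\in\PP_s}\EE\operatorname{GW}(\hat D^\la,\rho)\le Cn^{-1/d}.
\]
\end{corollary}

The order $n^{-1/d}$ is that of the Wasserstein distance between $\mu$ and the empirical measure. It is reached in \cite{HJM3} through the bound $n^{-2/(d+5)}$, which is smaller than $n^{-1/d}$ only for $d>5$.

\subsection{Lower rates of convergence}

We assume that the class contains the flat unit torus with some room to spare. The following theorem is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $D_0>\sqrt d/2$ and $i_0<1/2$. Then
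\[
\mathcal R_{n,p}\ge c\Bigl\{\frac1{pn}+(pn^2)^{-\frac{2s+1}{2s+1+d}}\Bigr\}.
\]
\end{theorem}

The proof uses only Gaussian noise, nearly uniform designs, and metrics on the torus with small sectional curvature. Hence the lower bound also holds under sectional curvature bounds and two-sided bounds on the density. Together with Corollary~\ref{cor:upper} it identifies the exponent.

\begin{corollary}
Let $D_0>\sqrt d/2$ and $i_0<1/2$, and let $p$ be fixed. Then
\[
\lim_{n\to\infty}\frac{-\log\sqrt{\mathcal R_{n,p}}}{\log n}=\min\Bigl\{\frac12,\ \frac{2s+1}{2s+1+d}\Bigr\}.
\]
For $s=2$ the limit is $\min\{1/2,\,5/(d+5)\}$.
\end{corollary}

\section{Discussion}\label{sec:disc}

\subsubsection*{Impact of the linearization}
The distance is a function of $2d$ variables, but it is generated by a metric, which is a function of $d$ variables. For $s=2$, counting metrics without any gain of derivatives leads to the exponent $4/(d+4)$. The half derivative in Theorem~\ref{thm:smooth} raises it to $5/(d+5)$. Treating the geodesic acceleration as a source term, as in \cite{DL}, would give only a quarter of a derivative.

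\subsubsection*{Role of the discretization}
The analysis of \cite{ABM} assumes eigenvalues of order $j^{-b}$ with $b>1$. Here $b=(2\al+2a)/d$, which is smaller than one whenever $d>2s+1$. Restricting the functional to the sets $\GG_{k,r}$ removes this obstacle. It also ensures that \eqref{lip} is needed only for one competitor at the true random design, and never at the points chosen by the minimizer.

\subsubsection*{Random geometric graphs}
Suppose that $Y_{ij}=\varphi(D_{ij})+\varepsilon_{ij}$, where $\varphi$ is known and bi-Lipschitz on $[0,D_0]$. Replace $\dd_g$ by $\varphi\circ\dd_g$ in \eqref{scheme}. Then Proposition~\ref{prop:oracle} holds for the transformed matrices, and the upper bounds change only in their constants. This covers graphs in which $i$ and $j$ are joined with probability $\varphi(D_{ij})$.

\subsubsection*{Open questions}
We have not determined the optimal exponent for the maximum loss, for an unknown function $\varphi$, or for polynomial-time estimators. Our upper and lower bounds differ by a logarithm when $d\le2s$, and by an arbitrarily small power otherwise.

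\appendix

\section{Notation and probabilistic estimates}

On each $M_k$ we fix a finite atlas with a subordinate smooth partition of unity $(\pi_l)$. The square of $\norm f_{H^t}$ is the sum of the squared $H^t(\RR^d)$ norms of the coordinate components of the tensors $\pi_lf$.

The functions in the unit ball of $H^\al(\RR^d)$ that are supported in a fixed ball can be covered by $\exp(C\delta^{-d/(\al+a)})$ balls of radius $\delta\le1$ in $H^{-a}(\RR^d)$, see \cite[Sec.~3.3]{ET}. Rescaling by $r$, we obtain, uniformly in $r$,
\begin{equation}\label{entropy}
\#\GG_{k,r}\le\exp\bigl(C\Ne(\la)\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ref}]
We use the following theorem, see \cite{An} for $s=2$ and \cite{HH} in general. For each $\beta<1$, every sequence in $\MM_s$ has a subsequence whose metrics, pulled back by diffeomorphisms to one closed manifold, converge in $C^{s-1,\beta}$ to a Riemannian metric. Applying it with a slightly larger $\beta$ and approximating, we may take the diffeomorphisms smooth.

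There are countably many closed connected smooth $d$-manifolds up to diffeomorphism. On each of them choose a countable $C^0$-dense set of smooth metrics, and enumerate the resulting pairs as $(M_k,\bar g_k)$. If the assertion were false, then for every $j$ some member of $\MM_s$ would have no representative with $k\le j$ and $Q=j$. A subsequence of these members converges to a metric $g_\infty$, and $\frac34\bar g_k\le g_\infty\le\frac32\bar g_k$ for some $k$. The late members of the subsequence then have representatives with this $k$ and with a common $Q$, a contradiction.
\end{proof}

For $\omega=(k,g,x)\in\Omega$ write
\[
\Delta_{ij}(\omega)=\dd_g(x_i,x_j)-D_{ij},\qquad \Err(\omega)=\frac1m\sum_{i<j}\Delta_{ij}(\omega)^2,\qquad P(\omega)=\norm{g-\bar g_k}_{H^\al}^2.
\]
Let $\hat\omega$ be the minimizer in \eqref{scheme}. The next proposition combines the minimality of $\hat\omega$ with a standard argument from complexity regularization \cite{Ba}.

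\begin{proposition}\label{prop:oracle}
Let $t=\min\{1/(4\sigma^2),\,2/D_0^2\}$, and let $\omega^\circ\in\Omega$ be a measurable function of $X$ with bounded penalty. Then
\[
\tfrac14\EE\,\Err(\hat\omega)\le\EE\bigl[\Err(\omega^\circ)+\la P(\omega^\circ)\bigr]+\frac1{tpm}\log\sum_{\omega\in\Omega}e^{-tpm\la P(\omega)}.
\]
\end{proposition}

\begin{proof}
Up to a term that does not depend on $\omega$, the functional in \eqref{scheme} equals $Z(\omega)+\la P(\omega)$, where
\[
Z(\omega)=\frac1{pm}\sum_{i<j}B_{ij}\bigl(\Delta_{ij}^2-2\varepsilon_{ij}\Delta_{ij}\bigr).
\]
We have $|\Delta_{ij}|\le D_0$, and $1-e^{-u}\ge u/2$ for $0\le u\le1$. Integrating first over $\varepsilon_{ij}$ and then over $B_{ij}$ gives
\[
\EE\bigl[e^{-tB_{ij}(\Delta_{ij}^2-2\varepsilon_{ij}\Delta_{ij})}\big|X\bigr]\le1-p+pe^{-t\Delta_{ij}^2/2}\le e^{-tp\Delta_{ij}^2/4}.
\]
By independence, $\EE[\exp(tpm\{\frac14\Err(\omega)-Z(\omega)\})|X]\le1$ for every $\omega$. Summing over $\Omega$, we get
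\[
\EE\exp\Bigl(tpm\bigl\{\tfrac14\Err(\hat\omega)-Z(\hat\omega)-\la P(\hat\omega)\bigr\}\Bigr)\le\sum_{\omega\in\Omega}e^{-tpm\la P(\omega)}.
\]
By minimality, $Z(\hat\omega)+\la P(\hat\omega)\le Z(\omega^\circ)+\la P(\omega^\circ)$. The errors are centered, so $\EE[Z(\omega^\circ)|X]=\Err(\omega^\circ)$. Jensen's inequality completes the proof.
\end{proof}

\section{Proof of the consistency result}\label{app:cons}

We use Theorem~\ref{thm:upper}, whose proof does not depend on this section. Let $\mu_n$ be the empirical measure of $X_1,\dots,X_n$, and let $W_1$ be the Wasserstein distance on $(M,g_\rho)$.

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Theorem~\ref{thm:upper} and the law of large numbers, $\Err(\hat\omega)+W_1(\mu_n,\mu)\to0$ in probability. It therefore suffices to prove a deterministic statement: if this sum is small enough, then the required homeomorphism exists.

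Suppose not, and take a sequence of configurations $(X,\hat\omega)$ along which the sum tends to zero and no such homeomorphism exists. Pass to a subsequence on which $\hat k=k$ is constant. By the Arzel\`a--Ascoli theorem we may assume that $\hat g$ converges uniformly to a metric $g'$. We may also assume that the empirical measures of the pairs $(X_i,\hat x_i)$ converge weakly to a measure $\pi$ on $M\times M_k$. Its first marginal is $\mu$, and
\[
\iint\bigl(\dd_{g_\rho}(x,y)-\dd_{g'}(x',y')\bigr)^2\,d\pi(x,x')\,d\pi(y,y')=0.
\]
The integrand is continuous and $\operatorname{supp}\mu=M$. Hence $\operatorname{supp}\pi$ is the graph of a distance preserving map $\Phi\colon(M,g_\rho)\to(M_k,g')$. Its image is compact, and it is open by invariance of domain. Thus $\Phi$ is onto. Since $\hat g\to g'$ uniformly, $\Phi$ is eventually $L$-bi-Lipschitz with respect to $\hat g$. This is a contradiction.
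\end{proof}

\section{Proof of upper rates}\label{app:upper}

We begin with the averaging lemma. Points of $\RR^{2d}$ are written as $z=(x,v)$.

\begin{proposition}\label{prop:avg}
Let $0<2a<\beta<1$, $0<T\le D_0$ and $\psi\in C_c^\infty(\RR^d)$. Let $F\colon\RR^{2d}\to\RR^d$ be smooth, with $|F(z)-F(z')|\le L|z-z'|^\beta$. Suppose that $w,G$ are real, smooth and compactly supported on $[0,T]\times\RR^{2d}$, and that
\begin{equation}\label{vlasov}
\partial_tw+v\cdot\nabla_xw+\nabla_v\cdot(Fw)=G.
\end{equation}
Then
\[
\int_0^T\Bigl\|\int w(t,\cdot,v)\psi(v)\,dv\Bigr\|_{H^a(\RR^d)}^2dt\le CW,\qquad
W=\sup_t\bigl(\norm{w(t)}_{L^2}^2+\norm{G(t)}_{L^2}^2\bigr),
\]
where $C$ depends only on $d,a,\beta,D_0,L$ and $\psi$.
\end{proposition}

\begin{proof}
Let $\hat w(t,\xi,\zeta)$ be the unitary Fourier transform in $(x,v)$, and put $\inner\zeta=(1+|\zeta|^2)^{1/2}$. Fix an even $\chi\in C_c^\infty(\RR^d)$ with $0\le\chi\le1$, equal to one on the unit ball and supported in the ball of radius two. For $h=2^{-J}$, $J\ge1$, set
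\[
\mathfrak m(\xi,\zeta)=h\,\frac{\xi\cdot\zeta}{\inner\zeta}\,\chi(h\xi)\chi(h\zeta).
\]
This symbol is real and even, and $|\mathfrak m|\le2$. The corresponding multiplier is convolution with a real even Schwartz function $K$. Let
\[
\Theta(t)=\int\mathfrak m|\hat w|^2\,d\xi\,d\zeta=\inner{K*w,w},\qquad\text{so that}\quad|\Theta|\le2W.
\]
The Fourier transform of $v\cdot\nabla_xw$ is $-\xi\cdot\nabla_\zeta\hat w$. Thus \eqref{vlasov} and integration by parts give
\begin{equation}\label{theta}
\Theta'=-\int(\xi\cdot\nabla_\zeta\mathfrak m)|\hat w|^2+2\inner{\nabla_vK*w,Fw}+2\inner{K*w,G}.
\end{equation}
The last term is at most $2W$ in absolute value.

For the first term we compute
\[
\xi\cdot\nabla_\zeta\frac{\xi\cdot\zeta}{\inner\zeta}=\frac{\inner\zeta^2|\xi|^2-(\xi\cdot\zeta)^2}{\inner\zeta^3}\ge\frac{|\xi|^2}{\inner\zeta^3}.
\]
The derivative falling on $\chi(h\zeta)$ contributes at most $h^2|\xi|^2\chi(h\xi)\norm{\nabla\chi}_\infty\le C$. Hence
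\begin{equation}\label{positive}
\xi\cdot\nabla_\zeta\mathfrak m\ge h|\xi|^2\inner\zeta^{-3}\,\mathbf 1_{\{|\xi|\le1/h,\ |\zeta|\le1/h\}}-C.
\end{equation}

For the second term we use that $\nabla_vK$ is odd:
\[
2\inner{\nabla_vK*w,Fw}=\iint\nabla_vK(z-z')\cdot\bigl(F(z)-F(z')\bigr)\,w(z)w(z')\,dz\,dz'.
\]
By Young's inequality, this is at most $LW\int|z|^\beta|\nabla_vK(z)|\,dz$ in absolute value. To estimate the integral, write
\[
\chi(h\zeta)=\chi(\zeta)+\sum_{j=1}^J\bigl\{\chi(2^{-j}\zeta)-\chi(2^{1-j}\zeta)\bigr\}.
\]
This gives $\mathfrak m(\xi,\zeta)=\sum_{j=0}^J\mathfrak m_j(h\xi,2^{-j}\zeta)$, where the $\mathfrak m_j$ have a common compact support and derivatives bounded independently of $j$ and $J$. The kernel of the $j$th piece is therefore $h^{-d}2^{jd}K_j(x/h,2^jv)$, with $(K_j)$ bounded in the Schwartz class. Since $h\le2^{-j}$, we obtain
\begin{equation}\label{kernel}
\int|z|^\beta|\nabla_vK(z)|\,dz\le C\sum_{j=0}^J2^j(h+2^{-j})^\beta\le Ch^{\beta-1}.
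\end{equation}

Now integrate \eqref{theta} over $[0,T]$ and insert \eqref{positive} and \eqref{kernel}. On the annulus $S_J=\{2^{J-1}<|\xi|\le2^J\}$ we have $h|\xi|^2\ge1/(4h)$. The region $|\zeta|>1/h$ contributes at most $h^3TW$ to the following integral. Therefore
\[
\int_0^T\int_{S_J}\int_{\RR^d}\inner\zeta^{-3}|\hat w|^2\,d\zeta\,d\xi\,dt\le C2^{-J\beta}W.
\]
The Fourier transform in $x$ of $\int w\psi\,dv$ is $\int\hat w\,\overline{\hat\psi}\,d\zeta$ for real $\psi$, which we may assume. By the Cauchy--Schwarz inequality, its square is at most $C\int\inner\zeta^{-3}|\hat w|^2d\zeta$. We multiply by $2^{2aJ}$ and sum over $J$, which is possible because $2a<\beta$. The region $|\xi|\le1$ contributes at most $CTW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\gamma$ be the minimal unit speed $g$-geodesic from $x$ to $y$. Since $\sqrt{1+u}\le1+u/2$,
\[
\dd_{g'}(x,y)\le\int\sqrt{1+f(\dot\gamma,\dot\gamma)}\,dt\le\dd_g(x,y)+\tfrac12I_gf(x,y).
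\]
Exchanging $g$ and $g'$ gives the other half of \eqref{sandwich}. For \eqref{lip} it now suffices to prove
\begin{equation}\label{ray}
\norm{I_gf}_{L^2(M_k\times M_k)}\le C\norm f_{H^{-a}}
\end{equation}
for all $g\in\DD_k$ and all smooth symmetric $f$.

Let $\phi_t$ be the geodesic flow of $g$ on $TM_k$. We regard $f$ as the function $(x,v)\mapsto f_x(v,v)$. The flow preserves $|v|_g$ and the Liouville measure $\mathcal L$, which in coordinates is $\det g\,dx\,dv$. We claim that, for $0<T\le D_0$,
\begin{equation}\label{flow}
\int_{\{|v|_g<3\}}\Bigl|\int_0^Tf\circ\phi_t\,dt\Bigr|^2d\mathcal L\le C\norm f_{H^{-a}}^2.
\end{equation}
Take a real $b\in C_c^\infty(\{|v|_g<3\})$ with $\norm b_{L^2(\mathcal L)}=1$, and put $u_t=b\circ\phi_{-t}$. Then $\norm{u_t}_{L^2(\mathcal L)}=1$, and
\[
\int b\int_0^Tf\circ\phi_t\,dt\,d\mathcal L=\sum_l\int_0^T\int(\pi_lf)\,u_t\,d\mathcal L\,dt.
\]
In the $l$th chart, let $\tilde\pi_l$ be a fixed cut-off equal to one on the support of $\pi_l$, and put $w=\tilde\pi_lu_t\det g$. The support of $w(t)$ lies in a compact subset of $\RR^{2d}$ that does not depend on $g$, $b$ or $t$. By the invariance of $\mathcal L$, the function $w$ solves \eqref{vlasov} with
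\[
F^i=-\Gamma^i_{jj'}(x)v^jv^{j'},\qquad G=(v\cdot\nabla\tilde\pi_l)\,u_t\det g,
\]
where $\Gamma^i_{jj'}$ are the Christoffel symbols and repeated indices are summed. We multiply $F$ by a fixed cut-off equal to one near the support of $w$. The definition of $\DD_k$ then gives $L\le C$ and $W\le C$ in Proposition~\ref{prop:avg}. Apply that proposition with $\psi$ equal to $v^iv^j$ times a cut-off. It follows that
\[
\Bigl|\int_0^T\int(\pi_lf)\,u_t\,d\mathcal L\,dt\Bigr|
\le\sum_{i,j}\norm{(\pi_lf)_{ij}}_{H^{-a}}\int_0^T\Bigl\|\int w\,v^iv^j\,dv\Bigr\|_{H^a}dt\le C\norm f_{H^{-a}}.
\]
This proves \eqref{flow} by duality.

Let $V(\tau)$ be the integral of $|\int_0^\tau f\circ\phi_t\,dt|^2$ over the unit sphere bundle of $g$, with respect to its Liouville measure. By homogeneity, the part of the left side of \eqref{flow} with $1\le|v|_g\le2$ equals $\int_1^2r^{d+1}V(rT)\,dr$. Hence
\[
\int_T^{2T}V(\tau)\,d\tau\le CT\norm f_{H^{-a}}^2.
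\]
Summing over $T=2^{-j}D_0$, $j\ge1$, gives $\int_0^{D_0}V(\tau)\,d\tau\le C\norm f_{H^{-a}}^2$.

Finally, write $y=\exp_x(\tau v)$ with $|v|_g=1$ and $\tau$ smaller than the cut time, which is at most $D_0$. By Bishop's comparison theorem \cite[Chap.~7]{Pe}, the lower bound on the Ricci curvature implies that the volume density in these polar coordinates is at most $C$. The volumes of $g$ and $\bar g_k$ are comparable. Dropping the restriction imposed by the cut time, we get
\[
\norm{I_gf}_{L^2(M_k\times M_k)}^2\le C\int_0^{D_0}V(\tau)\,d\tau.
\]
This proves \eqref{ray}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{source}, the true metric $g_\rho\in\DD_k$ lies in a shell with index $r\le R+1$. By maximality of $\GG_{k,r}$, there is a $g^\circ\in\GG_{k,r}$ with $\norm{g^\circ-g_\rho}_{H^{-a}}\le r\sqrt\la$. Let $x_i^\circ$ be a point of $\XX_k$ nearest to $X_i$, and put $\omega^\circ=(k,g^\circ,x^\circ)$. Then $P(\omega^\circ)\le r^2$, and
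\[
|\Delta_{ij}(\omega^\circ)|\le\bigl|\dd_{g^\circ}(X_i,X_j)-\dd_{g_\rho}(X_i,X_j)\bigr|+C/n.
\]
The metric $g^\circ$ does not depend on $X$. Thus Assumption~\ref{ass:design} and \eqref{lip} give
\[
\EE\bigl[\Err(\omega^\circ)+\la P(\omega^\circ)\bigr]\le C\bigl\{(1+R)^2\la+n^{-2}\bigr\}.
\]
By \eqref{entropy} and $pm\la\ge1$,
\[
\sum_{\omega\in\Omega}e^{-tpm\la P(\omega)}\le k_0\,(Cn^d)^n\,e^{C\Ne(\la)}\sum_{r\ge1}e^{-t(r-1)^2}\le e^{C(\Ne(\la)+n\log n)}.
\]
We insert both estimates in Proposition~\ref{prop:oracle} and use $n^{-2}\le\log n/(pn)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:upper} and~\ref{cor:gw}]
Since $pm\ge1$, the stated $\la$ satisfies $\la\le1$ and $pm\la=\Ne(\la)\ge1$. Under \eqref{param}, the number $2\al+2a$ can be taken arbitrarily close to $2s+1$. This gives the first bound. If $d\le2s$, take $2\al+2a\ge d$. Then $\la\le(pm)^{-1/2}\le C/(pn)$.

For Corollary~\ref{cor:gw}, a coupling that is optimal for $W_1(\mu_n,\mu)$ shows that
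\[
\operatorname{GW}(\hat D^\la,\rho)\le\Err(\hat D^\la)^{1/2}+2W_1(\mu_n,\mu).
\]
The manifold can be covered by $C\delta^{-d}$ balls of radius $\delta\le1$, and $d\ge3$. Hence $\EE W_1(\mu_n,\mu)\le Cn^{-1/d}$ by Dudley's theorem \cite{Du}. Moreover, $\log n/(pn)\le n^{-2/d}$ and $pn^2\ge n^{(d+2)/d}$. Since $5(d+2)/(d+5)>2$, Corollary~\ref{cor:upper} with small $\epsilon$ gives $\EE\,\Err(\hat D^\la)\le Cn^{-2/d}$.
\end{proof}

\section{Proof of lower rates}\label{app:lower}

We take independent $N(0,\sigma^2)$ errors, the torus $\TT=\RR^d/\ZZ^d$, and Lebesgue measure $\mu$. The flat distance on $\TT$ is denoted by $|x-y|$. Estimators may be assumed to take values in $[0,D_0]$. The maximal risk dominates every Bayes risk, and our priors treat all pairs alike. It is therefore enough to bound the Bayes risk for $D_{12}$. We may also reveal some of the points to the estimator.

We use the van Trees inequality \cite{GL} in the following form. Let $u$ be a parameter with a $C^1$ prior density $\pi$, either on a torus or on a cube at whose boundary $\pi$ vanishes. Suppose that the $D_{ij}$ are Lipschitz functions of $u$. They may also depend on revealed random variables that are independent of $u$. For a smooth vector field $e$ put
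\[
S=\frac{\operatorname{div}(\pi e)}{\pi}+\frac1{\sigma^2}\sum_{i<j}B_{ij}\varepsilon_{ij}\,e\cdot\nabla D_{ij}.
\]
If $q$ is the joint density of $u$ and the data, then $S=\operatorname{div}_u(qe)/q$. Integration by parts in $u$ gives $\EE[(\hat D_{12}-D_{12})S]=\EE[e\cdot\nabla D_{12}]$. The terms of $S$ are orthogonal, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{vt}
\EE(\hat D_{12}-D_{12})^2\ge\frac{\bigl(\EE[e\cdot\nabla D_{12}]\bigr)^2}{\EE\bigl(\operatorname{div}(\pi e)/\pi\bigr)^2+p\sigma^{-2}\sum_{i<j}\EE(e\cdot\nabla D_{ij})^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: locating one point.}
Take the flat metric and condition on $X_2,\dots,X_n$. Let $u=X_1$ and $\pi=1$. Choose a non-zero $\eta\in C_c^\infty((1/8,1/4))$ with $0\le\eta\le1$, and put
\[
e(u)=\eta(|u-X_2|)\,\nabla_u|u-X_2|.
\]
The numerator in \eqref{vt} is a positive constant. Only $n-1$ of the distances depend on $u$, and each is $1$-Lipschitz. Hence the denominator is at most $C(1+pn)$, and $\mathcal R_{n,p}\ge c/(pn)$.

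If $d\le2s+1$, the second term in the theorem is at most $(pn^2)^{-1/2}\le(pn)^{-1}$, and the proof is complete. From now on let $d>2s+1$. In particular $d\ge3$.

\emph{Step 2: a family of metrics.}
Let $h^{-1}=\lceil C_0(pn^2)^{1/(2s+1+d)}\rceil$, where $C_0\ge1$ is a large constant depending on $d$. Then
\begin{equation}\label{h}
pn^2h^{2s+1+d}\le1,\qquad nh\ge c.
\end{equation}
Fix a non-negative $\psi\in C_c^\infty((-1,1)^d)$ whose integer translates sum to one. Let $\psi_l(x)=\psi(x/h-l)$ be the resulting partition of unity on $\TT$, which has $h^{-d}$ elements. For $\theta\in[-1,1]^{h^{-d}}$ and a small constant $\delta>0$, put
\[
\nu_\theta=1+\delta h^s\sum_l\theta_l\psi_l,\qquad g_\theta=\nu_\theta^2\,g_{\rm flat}.
\]
The derivatives of $\nu_\theta-1$ of order $j\le s$ are bounded by $C\delta h^{s-j}$. Hence the curvature tensor and its first $s-2$ covariant derivatives are bounded by $C\delta$.

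A $g_\theta$-geodesic has Euclidean curvature at most $|\nabla\nu_\theta|/\nu_\theta\le C\delta h$. By Fenchel's theorem, a contractible closed geodesic thus has length at least $c/\delta$. A non-contractible one has length at least $1-\delta$. Klingenberg's lemma \cite[Chap.~6]{Pe} bounds the injectivity radius below by the smaller of $\pi/\sqrt{C\delta}$ and half the length of the shortest closed geodesic. So the injectivity radius is at least $(1-\delta)/2$ for small $\delta$. It follows that Assumptions~\ref{ass:geo} and~\ref{ass:design} hold for all $\theta$ if $\delta$ is small.

Let $\gamma\colon[0,\ell]\to\RR^d$ be a lift of a minimal $g_\theta$-geodesic, parametrized by Euclidean arc length. Let $\bar\gamma$ be the affine map with the same end points. For small $\delta$, the length $\ell$ is at most twice the flat distance between the end points on $\TT$, so $\ell\le\sqrt d$. Since $|\gamma''|\le C\delta h$, we have, after decreasing $\delta$,
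\begin{equation}\label{chord}
|\gamma-\bar\gamma|\le h,\qquad|\bar\gamma'|\ge1/2.
\end{equation}

We give the $\theta_l$ independent priors with density $\cos^2(\pi t/2)$ on $[-1,1]$. This density has finite Fisher information. All points $X_i$ are revealed.

\emph{Step 3: the numerator.}
Condition on $X_1,X_2$, and suppose that $1/8\le|X_1-X_2|\le1/4$. This event has a fixed positive probability. Let $\Sigma$ be the middle third of the shortest flat segment between these two points. Put $e_l=1$ if the support of $\psi_l$ meets the closed $h$-neighborhood of $\Sigma$, and $e_l=0$ otherwise. We apply \eqref{vt} with $u=\theta$ and this constant vector field. Since $\sum_le_l\le C/h$, the first term of the denominator is at most $C/h$.

Let $f=\delta h^s\sum_le_l\psi_l$. Then $0\le f\le\delta h^s$, with equality on the right in the $h$-neighborhood of $\Sigma$. The distance $D_{ij}$ is the infimum over paths of $\int\nu_\theta$, taken with respect to Euclidean arc length. Thus it is an infimum of uniformly Lipschitz affine functions of $\theta$. At each point of differentiability,
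\begin{equation}\label{deriv}
e\cdot\nabla D_{ij}=\int_{\gamma_{ij}}f,
\end{equation}
where $\gamma_{ij}$ is any minimal geodesic from $X_i$ to $X_j$.

The curve $\gamma_{12}$ has Euclidean length between $1/8$ and $1/2$. Its chord is therefore the shortest flat segment, because all other chords have length at least $3/4$. By \eqref{chord}, the middle third of $\gamma_{12}$ lies within distance $h$ of $\Sigma$. Hence
\begin{equation}\label{num}
e\cdot\nabla D_{12}\ge\delta h^s/24.
\end{equation}

\emph{Step 4: the denominator.}
Let $U$ be the $C_1h$-neighborhood of $\Sigma$, where $C_1=C_1(d)$ is so large that $U$ contains the closed $h$-neighborhood of $\operatorname{supp}f$. If $C_0$ is large, then $U$ has distance at least $1/48$ from $X_1$ and $X_2$. Let $x\in[0,1)^d$ be the lift of $X_i$. By \eqref{chord} and \eqref{deriv},
\[
0\le e\cdot\nabla D_{ij}\le2\delta h^s\sum_{y,\,U'}\ell_{U'}(x,y).
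\]
Here $\ell_{U'}(x,y)$ is the length of $[x,y]\cap U'$, the point $y$ runs over the lifts of $X_j$ with $|y-x|\le\sqrt d$, and $U'$ runs over the lifts of $U$ that meet a fixed ball. The number of terms is bounded in terms of $d$.

Polar coordinates about $x$ give
\begin{align*}
\int_{|y-x|\le\sqrt d}\ell_{U'}(x,y)\,dy&\le C\int_{U'}|z-x|^{1-d}\,dz,\\
\int_{[0,1)^d}\int_{|y-x|\le\sqrt d}\ell_{U'}(x,y)^2\,dy\,dx&\le C\int_{U'}\int_{U'}|z-z'|^{1-d}\,dz'\,dz.
\end{align*}
For the second inequality, expand the square as a double integral along the ray from $x$. Then use one of the two points on the ray as the integration variable in place of $x$.

The tube $U'$ has volume at most $Ch^{d-1}$. If $x$ is a lift of $X_1$ or $X_2$, the first right side is therefore at most $Ch^{d-1}$. Since $\ell_{U'}\le\sqrt d$, the same bound holds with $\ell_{U'}^2$ in place of $\ell_{U'}$. Next, because $d\ge3$, we have for $z\in U'$
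\[
\int_{U'}|z-z'|^{1-d}\,dz'\le Ch+Ch^{d-1}\int_h^1r^{1-d}\,dr\le Ch.
\]
So the second right side is at most $Ch^d$. We now distinguish whether the pair $\{i,j\}$ contains none, one or both of the indices $1,2$. Using \eqref{h}, we obtain
\[
p\sum_{i<j}\EE(e\cdot\nabla D_{ij})^2\le Cp\,h^{2s}\bigl(n^2h^d+nh^{d-1}+1\bigr)\le C/h.
\]

Together with \eqref{vt} and \eqref{num}, this shows that the conditional Bayes risk is at least $ch^{2s+1}$. Averaging over $X_1$ and $X_2$ gives
\[
\mathcal R_{n,p}\ge c\,(pn^2)^{-\frac{2s+1}{2s+1+d}}.
\]
Combined with Step 1, this proves the theorem.
\end{proof}

\end{document}
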